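\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\bT{\mathbb{T}}
\def\bZ{\mathbb{Z}}
\def\bH{\mathbb{H}}
\def\bI{\mathbb{I}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cY{\mathcal{Y}}
\def\bu{\mathbf{u}}
\def\sT{\mathsf{T}}
\def\tP{\widetilde{P}}
\def\lo{\mathrm{lo}}
\def\hi{\mathrm{hi}}
\def\co{\mathrm{co}}
\def\mi{\mathrm{mi}}
\def\ta{\mathrm{ta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A Weyl law for the Lyapunov spectrum of the\\ Hyperbolic Anderson Model with rough noise}
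\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This article studies the almost sure growth of solutions of the wave equation on the circle with a linear multiplicative Gaussian noise, white in time and fractional in space with Hurst index $H\in(\frac14,\frac12)$. First, we show that the equation has infinitely many strictly positive, non-random Lyapunov exponents $\gamma_1\geq\gamma_2\geq\cdots$, and that every non-zero solution grows almost surely at rate $\gamma_1$. Then we prove the exact asymptotic law $\gamma_k\sim C_H\lambda^2k^{-2H}\log k$, for every noise intensity $\lambda\neq0$. The constant $C_H$ is explicit and blows up at the existence threshold $H=\frac14$.
\end{abstract}

\section{Introduction}

In this article, we determine the asymptotics of the almost sure Lyapunov spectrum of the Hyperbolic Anderson Model
\begin{equation}\label{HAM}
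\frac{\partial^2u}{\partial t^2}(t,x)=\frac{\partial^2u}{\partial x^2}(t,x)+\lambda u(t,x)\dot X(t,x),\qquad t>0,\ x\in\bT=\mathbb R/2\pi\bZ,
\end{equation}
where $\lambda\neq0$ and the product is taken in the It\^o sense. The noise is
$$X(t,x)=\sum_{m\in\bZ}\big(c_H|m|^{1-2H}\big)^{1/2}e^{imx}\beta_m(t),\qquad c_H=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi},$$
with $\frac14<H<\frac12$. The $\beta_m$ are complex Brownian motions with $E|\beta_m(t)|^2=t$, independent except for the relation $\beta_{-m}=\overline{\beta_m}$. This is the periodic version of the rough noise of Balan, Jolis and Quer-Sardanyons \cite{BJQ}.

\smallskip

It was proved in \cite{BJQ} that the moments of the solution on the line grow exponentially, and that a square-integrable solution exists only if $H>\frac14$. That work suggests two questions. Moments can be dominated by rare events, so what do the paths do? And does the value $\frac14$ have a meaning beyond the convergence of an integral? We address both on the circle, where the equation has a discrete sequence of growth rates.

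\smallskip

Let $\bH=W^{\frac12-H,2}(\bT)\times W^{-\frac12-H,2}(\bT)$, a product of real Sobolev spaces. We write $\Phi_t\bu$ for the value at time $t$ of $(u,\partial_tu)$ when the initial condition is $\bu\in\bH$, and $\vol$ for the volume of the parallelepiped spanned by vectors of $\bH$. In the first part of the article we show that there are non-random numbers $\gamma_1\geq\gamma_2\geq\cdots>0$ such that, for generic initial conditions,
$$\lim_{t\to\infty}\frac1t\log\vol(\Phi_t\bu_1,\ldots,\Phi_t\bu_k)=\gamma_1+\cdots+\gamma_k\quad\mbox{a.s.}$$
For $k=1$ this holds for every $\bu_1\ne0$, in particular for the constant initial conditions of \cite{BJQ}; see Theorems \ref{thm:exist} and \ref{thm:every}. Our main result, Theorem \ref{thm:main}, states that
\begin{equation}\label{weyl}
\gamma_k\sim\frac{1+2H}{4}\,\lambda^2c_H\,\kappa^{2H}\,\frac{\log k}{k^{2H}}\qquad\mbox{as }k\to\infty,
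\end{equation}
where
\begin{equation}\label{kappa}
\kappa=\frac2{\sqrt\pi}\,\Gamma\Big(\frac12+\frac1{4H}\Big)\,\Gamma\Big(1-\frac1{4H}\Big).
\end{equation}
The last factor has a pole at $H=\frac14$. So the existence threshold is also the point at which the coefficient counting the unstable directions becomes infinite; see Remark \ref{rmk:count}.

\smallskip

The growth of moments of wave equations with multiplicative noise has been studied extensively. For noise which is white in time, we mention the intermittency results of \cite{DM,CJKS}, the computation of the second moment exponent in \cite{BS}, and the matching bounds for high moments in \cite{CGS}. Exact moment asymptotics are known for time-independent noise \cite{BCC,WXZ} and for noise which is colored in time \cite{BCW}. On the almost sure side, Zanchin, Maia, Craig and Brandenberger \cite{ZMCB} applied Furstenberg's theorem to finite-dimensional truncations of a Klein--Gordon equation with inhomogeneous noise. They asked for a proof that such a noise spreads the largest growth rate to all Fourier modes, and Theorem \ref{thm:every} is a statement of this kind for \eqref{HAM}. The classical explicit law for a Lyapunov spectrum is Newman's triangle law \cite{N}, which relies on a rotation invariance that is absent here. We know of no earlier result giving the asymptotics of the individual almost sure exponents of a stochastic wave equation.

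\smallskip

Here is an informal description of the proof of \eqref{weyl}. The span of $K$ solutions occupies each Fourier mode with a density between $0$ and $1$. Its volume grows mainly through exchanges between frequencies of order $K$ and the frequencies between $K^{1/2-H}$ and $K$, which produce the logarithm. The best profile fills the lower frequencies by one half, and the frequency $yK/\kappa$ with density
$$n(y)=\frac12\Big(1-\frac{y^{2H}}{\sqrt{1+y^{4H}}}\Big).$$
This function has the form of the occupation numbers in the theory of Bardeen, Cooper and Schrieffer \cite{BCS}, and it is integrable exactly when $H>\frac14$. We do not need to find the law of the span. Instead, we measure its volume in a norm which depends on the span itself. Such a change of norm does not affect the growth rate, but it does affect the drift in It\^o's formula. One rule for choosing the norm gives the upper bound and another gives the lower bound. Optimizing a Gram determinant over weights in order to prescribe the diagonal of a projection is an idea from convex geometry and complexity theory \cite{Ba,Fo}.

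\smallskip

Our results concern the circle, and we make no claim for the line. The roughness of the noise is used in an essential way: since $H<\frac12$, the sums $\gamma_1+\cdots+\gamma_K$ grow like a power of $K$, so that their asymptotics determine those of $\gamma_K$.

\smallskip

The article has the following structure. Section \ref{sec:prelim} introduces the coordinates and It\^o's formula for volumes. Section \ref{sec:exist} constructs the exponents. Section \ref{sec:aver} defines the adapted norms and computes the averaged drift. Section \ref{sec:weyl} proves \eqref{weyl}. Sections \ref{sec:aver} and \ref{sec:weyl} use Section \ref{sec:exist} only in the final step. Theorem \ref{thm:every} is proved in Appendix \ref{app}.

\smallskip

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms. Integrals over $\bT$ and Fourier coefficients refer to the normalized Lebesgue measure. The constant $C$ may change from line to line.

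\section{Preliminaries on the equation and on volumes}\label{sec:prelim}

Set $\alpha=2H\in(\frac12,1)$, $\sigma=\lambda^2c_H$ and $q_m=\sigma|m|^{1-\alpha}$. By symmetry of the noise we may assume $\lambda>0$. Let $w(y)=\sqrt{1+y^{2\alpha}}-y^\alpha$. Then $n=w^2/(1+w^2)$ and
\begin{equation}\label{wn}
w^{-1}-w=2y^\alpha,\qquad w+2y^\alpha n=2\sqrt{n(1-n)}=(1+y^{2\alpha})^{-1/2}.
\end{equation}
Let $\cI=\int_0^\infty y^{-\alpha}(1+y^{2\alpha})^{-1/2}dy$. After an integration by parts, both $2\int_0^\infty n$ and $(1-\alpha)\cI$ equal $\alpha\int_0^\infty y^\alpha(1+y^{2\alpha})^{-3/2}dy$. This is a Beta integral in the variable $y^{2\alpha}$, and we get
\begin{equation}\label{ints}
4\int_0^\infty n(y)\,dy=2(1-\alpha)\cI=\kappa .
\end{equation}

Our coordinates depend on a parameter $N\geq3$. Put
$$L=\log N,\quad\mu=N^{\frac{1-\alpha}2},\quad\omega_k=|k|\vee\mu,\quad f_k=\frac{w(|k|/N)}{2\omega_k},\quad g_k=\frac1{2\omega_kw(|k|/N)} .$$
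We identify $(u,v)\in\bH$ with the vector $z\in\ell^2(\bZ\times\{\pm1\})$ given by
$$z_{k,\epsilon}=\sqrt{f_k}\,(\omega_k\hat u_k-i\epsilon\hat v_k).$$
The norm of $z$ is equivalent to the norm of $\bH$, so growth rates of volumes do not depend on $N$. Real pairs $(u,v)$ are the fixed points of the {\em conjugation} $z\mapsto(\overline{z_{-k,-\epsilon}})$. A pair $(k,\epsilon)$ is called a {\em mode}.

Let $D$, $J$, $f$, $g$ be the diagonal operators with entries $\epsilon\omega_k$, $-i\epsilon$, $f_k$, $g_k$. For $h\in L^\infty(\bT)$, let $\sT_h$ have the entry $\hat h(k-l)$ in position $((k,\epsilon),(l,\epsilon'))$, for all $\epsilon,\epsilon'$. Then $\|\sT_h\|\le2\|h\|_\infty$. We write $\sT_m$ when $h=e^{imx}$. Since $\hat u_k=\sqrt{g_k}(z_{k,1}+z_{k,-1})$, equation \eqref{HAM} becomes
\begin{equation}\label{sde}
dz=(iD+\Xi)z\,dt+\sum_mB_mz\,d\beta_m,\qquad B_m=\sqrt{q_m}\,Jf^{1/2}\sT_mg^{1/2}.
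\end{equation}
Here $\Xi$ has the entry $i\epsilon(k^2-\omega_k^2)/(2\omega_k)$ in position $((k,\epsilon),(k,\epsilon'))$. It is supported on $|k|<\mu$, and $\|\Xi\|_1\le C\mu^2$.

Consider any family $b=(b_m)$ of operators with entries $-i\epsilon\,b(k,l)1_{\{k=l+m\}}$, where $b(k,l)$ is real, and put $d_l=\sum_kb(k,l)^2$. Then $\sum_m\|b_mz\|^2\le4\sum_{l,\epsilon}d_l|z_{l,\epsilon}|^2$. Hence, if $Y$ has rank at most $K$,
\begin{equation}\label{bracket}
\sum_m\|b_mY\|_2^2\le[b]^2\|Y\|^2,\qquad[b]^2:=8\sup_{|S|\le K}\sum_{l\in S}d_l .
\end{equation}
For $b=B$, subadditivity of $q$ gives
\begin{equation}\label{Bkl}
B(k,l)^2=q_{k-l}f_kg_l\le q_kf_k\cdot g_l+f_k\cdot q_lg_l .
\end{equation}
Since $w(y)$ is comparable to $1\wedge y^{-\alpha}$ and $2\alpha>1$,
\begin{equation}\label{sums}
\sum_kf_k\le CL,\quad\sum_kq_kf_k\le C\mu^2,\quad g_l\le\frac C{\omega_l\wedge N},\quad q_lg_l\le\frac C{(1+|l|\wedge N)^\alpha}.
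\end{equation}
So $d_l$ is bounded, and
\begin{equation}\label{Bbound}
d_l\le CLN^{-\alpha}\ \mbox{ if }|l|>N,\qquad[B]^2\le C\mu^2L\ \mbox{ if }K=\kappa N.
\end{equation}

Write $B_m(t)=e^{-itD}B_me^{itD}$, and likewise $\Xi(t)$. The process $e^{-itD}z_t$ solves a linear stochastic differential equation with these bounded coefficients. This gives existence and uniqueness of the mild solution $\Phi_t\bu$.

Take $K$ linearly independent real initial conditions, and let $Z_t$ be the matrix whose columns are the corresponding vectors $e^{-itD}z_t$. The squared volume is $\det Z_t^*Z_t$. For a bounded positive invertible operator $W$, define
\begin{equation}\label{QQ}
Q=Z(Z^*WZ)^{-1}Z^*,\quad P=W^{1/2}QW^{1/2},\quad\tP=QW,\quad Q'=W-WQW .
\end{equation}
Then $P$ is an orthogonal projection of rank $K$, and $Q'=W^{1/2}(1-P)W^{1/2}$. We denote by $P^0$ the projection $P$ for $W=1$.

\begin{lemma}\label{lem:ito}
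The matrix $Z_t$ has rank $K$ for all $t$, and
$$d\log\det Z_t^*WZ_t=\cD_t(W)\,dt+2\re\sum_m\tr(\tP B_m(t))\,d\beta_m,$$
where
\begin{equation}\label{drift}
\cD_t(W)=2\re\tr(\tP\Xi(t))+\sum_m\Big\{\tr\big(B_m(t)QB_m(t)^*Q'\big)-\re\tr\big(\tP B_m(t)\tP B_{-m}(t)\big)\Big\}.
\end{equation}
The drift and the rate of quadratic variation are bounded by non-random constants. If $K=\kappa N$, then $E\|P_t^0-P_s^0\|_2^2\le C\mu^2L|t-s|$.
\end{lemma}

\begin{proof}
With $G=Z^*WZ$, the formula is $d\log\det G=\tr(G^{-1}dG)-\frac12\tr(G^{-1}dG\,G^{-1}dG)$, valid until $G$ degenerates. By \eqref{bracket}, the drift is at most $C(\mu^2+[B]^2)$ in absolute value and the rate of quadratic variation is at most $CK[B]^2$, where $C$ depends only on $\|W\|\|W^{-1}\|$. So $G$ never degenerates.

For the last claim, take $W=2-P_s^0$ on $[s,t]$. The difference $\log\det Z_t^*WZ_t-\log\det Z_t^*Z_t$ vanishes at $t=s$, so its mean is at most $C\mu^2L(t-s)$. Since $\log(1+x)\geq x\log2$ on $[0,1]$, this difference is at least $\log2\cdot\tr(P^0_t(1-P^0_s))=\frac{\log2}2\|P_t^0-P_s^0\|_2^2$.
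\end{proof}

In particular $t^{-1}\log\vol$ is bounded in $L^2(\Omega)$ for $t\geq1$, and its almost sure limits may be computed along any arithmetic progression of times.

\section{Existence of the Lyapunov exponents}\label{sec:exist}

The vector $\Phi_t\bu$ is defined outside a null set which depends on $\bu$, so we do not have a cocycle of bounded operators on $\bH$ at our disposal. A similar difficulty for delay equations is treated in \cite{GRS} by means of random spaces. We embed the dynamics into a cocycle on a sequence space.

We use the following part of the multiplicative ergodic theorem \cite{R,GTQ}. Let $(\cA_n)$ be a stationary ergodic sequence of bounded operators on a separable Hilbert space, with $E\log^+\|\cA_0\|<\infty$, and let $\cA^{(n)}=\cA_{n-1}\cdots\cA_0$. Suppose that the essential norm of $\cA^{(n)}$ has a strictly smaller exponential growth rate than its norm. Then the vectors $y$ for which $\|\cA^{(n)}y\|$ has a smaller growth rate than $\|\cA^{(n)}\|$ form a measurable proper closed subspace, the {\em slow subspace}. For every other $y$, $n^{-1}\log\|\cA^{(n)}y\|$ converges to the growth rate of the norm.

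\begin{theorem}\label{thm:exist}
There are non-random numbers $\gamma_1\geq\gamma_2\geq\cdots>0$ such that, for all $k\geq1$ and $\bu_1,\ldots,\bu_k\in\bH$,
$$\limsup_{t\to\infty}\frac1t\log\vol(\Phi_t\bu_1,\ldots,\Phi_t\bu_k)\le\gamma_1+\cdots+\gamma_k\quad\mbox{a.s.}$$
If $\mathfrak m$ is any centered Gaussian measure with full support in $\bH$, then for $\mathfrak m^{\otimes k}$-almost every $(\bu_1,\ldots,\bu_k)$, almost surely, the limit exists and equality holds.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$, and let $\Pi$ be the projection onto the modes with $|k|\le N$. By \eqref{Bbound}, we can choose $N$ so that
$$\tfrac d{dt}E\|z_t\|^2\le\tfrac\varepsilon2E\|z_t\|^2+C_NE\|\Pi z_t\|^2 .$$
If $\Pi z_0=0$, then $E\|\Pi z_t\|^2\le C_Nt\|z_0\|^2$ for $t\le1$. So there is $\tau>0$ such that $E\|\Phi_\tau(1-\Pi)\bu\|^2\le e^{\varepsilon\tau}\|\bu\|^2$ for all $\bu$.

Let $\Phi^{[n]}$ be the solution map from time $n\tau$ to time $(n+1)\tau$. Let $\mathcal X$ be the Hilbert space of sequences $y=(y_j)_{j\geq0}$ in $\bH$ with squared norm $\sum_je^{-2\varepsilon\tau j}\|y_j\|^2$. For $\bu$ independent of the noise after time $n\tau$, define $\cJ_n\bu=y\in\mathcal X$ by
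$$y_0=\bu,\qquad y_{j+1}=\Phi^{[n+j]}(1-\Pi)y_j .$$
Then
\begin{equation}\label{Jn}
\|\bu\|\le\|\cJ_n\bu\|,\qquad E\|\cJ_n\bu\|^2\le C\,E\|\bu\|^2 .
\end{equation}
Let $\cY_n$ be the closed span of the vectors $\cJ_ne_j$, where $(e_j)$ is an orthonormal basis of $\bH$. By \eqref{Jn}, $\cJ_n\bu\in\cY_n$ a.s. for each $\bu$ as above. In particular, $\cY_n$ does not depend on the basis, up to null sets.

For $y\in\mathcal X$, let $y'$ be its projection onto $\cY_n$, and set
$$\cA_ny=(y'_{j+1})_{j\geq0}+\cJ_{n+1}\Phi^{[n]}\Pi y_0' .$$
The first term is an operator of norm at most $e^{\varepsilon\tau}$. Because $\Pi$ has finite rank, the second is a well-defined operator of finite rank with square-integrable norm. The sequence $(\cA_n)$ is stationary and ergodic, and $\cA_n\cJ_n\bu=\cJ_{n+1}\Phi^{[n]}\bu$. Hence
$$\cA^{(n)}\cJ_0\bu=\cJ_n\Phi_{n\tau}\bu .$$
Apply \eqref{Jn} to an orthonormal basis of the span of the $\Phi_{n\tau}\bu_i$, and use the Borel--Cantelli lemma. We see that $\cJ_n$ changes their volume by a factor $e^{o(n)}$.

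By Kingman's theorem, the $k$-th singular value of $\cA^{(n)}$ has a non-random growth rate $\gamma_k^\varepsilon$ per unit of time $n\tau$. Therefore
\begin{equation}\label{upeps}
\limsup_{t\to\infty}t^{-1}\log\vol(\Phi_t\bu_1,\ldots,\Phi_t\bu_k)\le\gamma_1^\varepsilon+\cdots+\gamma_k^\varepsilon .
\end{equation}
Suppose that $\gamma_k^\varepsilon>\varepsilon$. The essential norm of $\wedge^k\cA^{(n)}$ is at most $e^{\varepsilon\tau n}\|\wedge^{k-1}\cA^{(n)}\|$, so the ergodic theorem applies to $\wedge^k\cA_n$. Since $\cA_0$ factors through the projection onto $\cY_0$, the slow subspace does not contain $\wedge^k\cY_0$. Let the $\bu_i$ be independent with law $\mathfrak m$, and independent of the noise. Expanding them in an eigenbasis of the covariance, we see that, given the noise, the $\cJ_0\bu_i$ are independent Gaussian vectors with support $\cY_0$. A non-zero continuous multilinear form is a.s. non-zero at such vectors. So for $\mathfrak m^{\otimes k}$-almost all data, \eqref{upeps} is an equality and the limit exists.

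The same holds with $k-1$ in place of $k$. Thus all the values $\gamma_k^\varepsilon$ with $\gamma_k^\varepsilon>\varepsilon$ coincide, and we call this value $\gamma_k$. It remains to see that each $k$ admits such an $\varepsilon$. Suppose that $k$ is the first index which does not. Letting $\varepsilon\to0$ in \eqref{upeps}, we find that volumes of every dimension $K\geq k$ grow at rate at most $\gamma_1+\cdots+\gamma_{k-1}$. By uniform integrability, the same bound holds for $\limsup t^{-1}E\log\vol$. For large $K$, this contradicts Proposition \ref{prop:vol} below.
\end{proof}

For a single solution there are no exceptional initial conditions.

\begin{theorem}\label{thm:every}
For every $\bu\in\bH\setminus\{0\}$, $\lim_{t\to\infty}t^{-1}\log\|\Phi_t\bu\|=\gamma_1$ a.s.
\end{theorem}

\section{Adapted norms and averaging}\label{sec:aver}

In this section and the next, $K\to\infty$ and $N=K/\kappa$. We fix a small $\delta>0$. Constants may depend on $\delta$ and on the rule introduced in Section \ref{sec:norm}, but not on $K$, on time or on the initial conditions. A random quantity is {\em negligible} if its $L^1(\Omega)$ norm is $o(\mu^2L)$, with the same uniformity. Put $r=\lceil L^{1/4}\rceil$ and $A=2^r$. Then $A$ grows faster than every power of $L$ and more slowly than every positive power of $N$.

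\subsection{Cells and the main part of the noise}

A mode $(k,\epsilon)$ with $|k|\geq\mu$ has a {\em direction} $\iota=\epsilon\,\mathrm{sgn}(k)$, and we also label it by $(k,\iota)$. The operator $D$ acts on it as multiplication by $\iota k$. The $j$-th {\em shell} is the set of modes with $2^j\le|k|<2^{j+1}$. We use the following sets of modes:
\begin{itemize}
\item $\lo$ is the union of the shells contained in $\{\mu A\le|k|\le NA^{-4}\}$;
\item $\hi=\{|k|\geq N/L\}$;
\item the core $\co$ is the union of the shells contained in $\{\delta N\le|k|\le N/\delta\}$;
\item the middle range $\mi$ and the tail $\ta$ are the parts of $\hi$ below and above the core.
\end{itemize}
For a set $S$ of modes, $\Pi_S$ is the corresponding projection, and $a_S=a\Pi_S$ for a diagonal operator $a$.

For each shell in $\lo$ or $\co$, cut $[2^j,2^{j+1})$ into $A$ equal intervals, called {\em bands}. Cut each band into $A$ intervals of length $s_j=2^jA^{-2}$. These intervals and their negatives are the $2A$ {\em blocks} of the band. A {\em cell} $c$ is specified by a band, a direction $\iota_c$ and a point $x_c\in\bT$ which is a multiple of $2\pi/s_j$. It is the span of the $2A$ orthonormal vectors
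$$s_j^{-1/2}\sum_{k\in\mathcal B}e^{-ikx_c}\,\mathbf e_{(k,\iota_c)},\qquad\mathcal B\mbox{ a block of the band},$$
where $\mathbf e_{(k,\iota)}$ is the unit vector of a mode. The projections $\Pi_c$ onto the cells are mutually orthogonal, and commute with $J$ and with the conjugation. Their sum over $x_c$ is the projection onto all modes of the given band and direction. There are at most $CN/A$ cells. The map
$$Y\mapsto\overline Y=\sum_c\frac{\tr(\Pi_cY)}{2A}\,\Pi_c$$
is a contraction for $\|\cdot\|$ and for $\|\cdot\|_2$.

Let $k^*$ be the left end of the band containing $|k|$, and $k^*=|k|$ outside $\lo\cup\co$. Define non-negative diagonal operators by
$$\psi_k^2=\frac{1_\lo}{2k^*},\qquad\varphi_k^2=1_\hi\,q_{k^*}f_{k^*},\qquad\chi_k^2=1_\hi\,q_{k^*}g_{k^*}.$$
On a cell $c$, the quantities $k^*,\psi,\varphi,\chi$ take constant values $k_c,\psi_c,\varphi_c,\chi_c$. By \eqref{wn} and \eqref{sums},
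\begin{equation}\label{sizes}
\begin{gathered}
\ell:=\tfrac12\|\psi\|_2^2\sim\tfrac{1+\alpha}2L,\qquad\chi^2-\varphi^2=\sigma N^{-\alpha}\Pi_\hi,\qquad\|\varphi\|_2^2\le C\mu^2,\\
\|\chi\|^2\le CLN^{-\alpha},\qquad\|\chi Y\|_2^2\le C\mu^2\|Y\|^2\ \mbox{ if $Y$ has rank at most }K .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:split}
Let $b_m^\uparrow=J\varphi\sT_m\psi$, $b_m^\downarrow=J\psi\sT_m\chi$ and $b'=B-b^\uparrow-b^\downarrow$. Then $[b']^2=o(\mu^2L)$.
\end{lemma}

\begin{proof}
On $\hi\times\lo$ and $\lo\times\hi$ we have $b'(k,l)=o(1)B(k,l)$ uniformly, so these entries are handled by \eqref{Bbound}. Elsewhere $b'=B$. We use \eqref{Bkl} and \eqref{sums}, together with the following bounds, in which $|S|\le K$:
$$\sum_{k\notin\hi}q_k(f_k+g_k)\le C\mu^2L^{\alpha-1},\qquad\sum_{k\notin\lo}f_k+\sum_{l\in S\setminus\lo}g_l\le Cr .$$
Sum the first term of \eqref{Bkl} outside $\hi\times\lo$ and the second outside $\lo\times\hi$, with $l\in S$. The result is at most $C\mu^2(L^\alpha+r)$.
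\end{proof}

\subsection{The adapted norm}\label{sec:norm}

A {\em rule} is a triple $(\theta_\lo,\theta_\co,p_\infty)$ of real numbers such that $\theta_\lo$ and $\theta_\co$ are both in $(0,2)$ or both negative. We set $(\theta_c,n_c)=(\theta_\lo,\frac12)$ for cells in $\lo$, and $(\theta_c,n_c)=(\theta_\co,n(k_c/N))$ for cells in $\co$. We identify a real vector $p=(p_c)$ with the operator $\sum_cp_c\Pi_c$, and define
$$W_p=\exp(p+p_\infty\Pi_\ta),\qquad F(Z,p)=\log\det Z^*W_pZ-2A\sum_c\Big(n_cp_c+\frac{p_c^2}{2\theta_c}\Big).$$
With $W=W_p$ in \eqref{QQ}, let
$$\nu_c=\frac{\tr(\Pi_cP)}{2A}\in[0,1],\qquad K_\infty=\tr(\Pi_\ta P),\qquad R=J^*Q'J .$$
Then
\begin{equation}\label{bars}
\overline Q=\sum_ce^{-p_c}\nu_c\Pi_c,\qquad\overline R=\sum_ce^{p_c}(1-\nu_c)\Pi_c,\qquad\overline{\tP J}=0 .
\end{equation}
For the last identity, note that $\tr(\Pi_c\tP J)=\tr(P\Pi_cJ)$. This number is imaginary since $\Pi_cJ$ is skew-adjoint, and real since $P$, $\Pi_c$ and $J$ commute with the conjugation.

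\begin{lemma}\label{lem:adapt}
The function $F(Z,\cdot)$ has a unique critical point $p(Z)$, and at this point
\begin{equation}\label{rule}
p_c=\theta_c(\nu_c-n_c).
\end{equation}
Evaluate all the above quantities at $(Z_t,p(Z_t))$, and let $\cD_t=\cD_t(W_{p(Z_t)})$. Then
\begin{equation}\label{freeze}
E\|Y_t-Y_s\|_2^2\le C\mu^2L|t-s|\qquad\mbox{for }Y=Q,\ R,\ \tP ,
\end{equation}
and, with a constant $C_K$ independent of $T$,
\begin{equation}\label{growth}
\Big|E\log\det Z_T^*Z_T-\log\det Z_0^*Z_0-E\int_0^T\cD_t\,dt\Big|\le C_K+o(\mu^2L)\,T .
\end{equation}
\end{lemma}

\begin{proof}
The first and second derivatives of $\log\det Z^*W_pZ$ in a direction $p'$ are $\tr(p'P)$ and $\|(1-P)p'P\|_2^2$. The latter lies in $[0,\frac12\|p'\|_2^2]$. So $F(Z,\cdot)$ is uniformly concave for $\|\cdot\|_2$ if the $\theta_c$ are in $(0,2)$, and uniformly convex if they are negative. Hence $p(Z)$ exists, is unique and is smooth in $Z$. Relation \eqref{rule} follows. In particular, $W_{p(Z)}$ and its inverse are bounded by a constant.

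Let $Z_1,Z_2$ be two frames, with projections $P_1,P_2$ for the same bounded $p$. The identity
$$(1-P_2)P_1=(1-P_2)W_p^{1/2}(1-P_2^0)P_1^0W_p^{-1/2}P_1$$
gives $\|P_1-P_2\|_2\le C\|P_1^0-P_2^0\|_2$. So the $p$-gradients of $F(Z_1,\cdot)$ and $F(Z_2,\cdot)$ differ by at most this amount, and uniform convexity or concavity gives $\|p(Z_1)-p(Z_2)\|_2\le C\|P_1^0-P_2^0\|_2$. The derivative of $P$ in the direction $p'$ is $\frac12((1-P)p'P+Pp'(1-P))$. Therefore $Q$, $R$ and $\tP$ are Lipschitz functions of $P^0$ for $\|\cdot\|_2$, and \eqref{freeze} follows from Lemma \ref{lem:ito}.

The function $F(Z,p(Z))$ differs from $\log\det Z^*Z$ by at most $C_K$. Since $p(Z)$ is a critical point, its It\^o drift is $\cD_t$ plus a correction. The correction is $-\frac12$ times the inverse Hessian in $p$, paired with the rate of quadratic covariation of the $p$-gradient at fixed $p$. We have $\partial\tP/\partial p_c=\tP\Pi_c(1-\tP)$. So by Lemma \ref{lem:ito}, the correction is bounded in absolute value by
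$$\frac CA\sum_{c,m}\big|\tr\big(\Pi_c(1-\tP)B_m(t)\tP\big)\big|^2 .$$
We split $B$ as in Lemma \ref{lem:split}. Bessel's inequality in $c$ bounds the contribution of $b'$ by $C[b']^2$. The operators $b_m^\uparrow+b_m^\downarrow$ are mutually orthogonal in the Hilbert--Schmidt class, with squared norms at most $CL^2N^{-\alpha}$. By Bessel's inequality in $m$, they contribute at most $CL^2N^{-\alpha}$ for each cell, hence $C\mu^2L^2/A$ in total. This proves \eqref{growth}.
\end{proof}

\subsection{Spatial densities}

For a trace class operator $Y$, define $\rho_t[Y]\in L^1(\bT)$ by
$$\int_\bT h\,\rho_t[Y]=\tr(\sT_h\,e^{itD}Ye^{-itD}).$$
Its Fourier coefficients are the sums of the entries of $e^{itD}Ye^{-itD}$ along the diagonals $k-l=\mathrm{const}$. It is non-negative if $Y\geq0$. For diagonal $a$ and $b$, duality and the Cauchy--Schwarz inequality give
\begin{equation}\label{dens}
\begin{gathered}
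\|\rho_t[Y]\|_{L^1}\le2\|Y\|_1,\qquad\|\rho_t[aYb]\|_{\infty}\le\|a\|_2\|b\|_2\|Y\|,\\
\|\rho_t[aY]\|_{L^2}\vee\|\rho_t[Ya]\|_{L^2}\le2\|a\|_2\|Y\|_2 .
\end{gathered}
\end{equation}
If $Y$ is supported on modes of direction $\iota$, then $\rho_t[Y]$ is a function of $x+\iota t$ with mean $\tr Y$. In particular $\rho_t[\Pi_c]=\rho_c(x+\iota_ct)$, where $\rho_c\geq0$ has mean $2A$. The sum of the $\rho_c$ over the cells of one band and direction is constant.

We write $\langle\cdot\rangle_I$ for the average over $(t,x)\in I\times\bT$.

\begin{lemma}\label{lem:osc}
Let $h(t,x)$ be a trigonometric polynomial of degree at most $d$ in each variable, and $I$ an interval of length at least $1/d$. Let $Y$ be a fixed operator supported on $\{|k|\geq M\}$, where $M\geq\mu$.

(a) If $Y$ only has entries between modes of opposite directions, then
$$|\langle h\rho_t[Y]\rangle_I|\le C(d/M)\|h\|_\infty\|Y\|_1 .$$

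(b) If $Y$ is supported on a union $S$ of shells in $\lo\cup\co$ and $\overline Y=0$, then
$$|\langle h\rho_t[Y]\rangle_I|\le CA^2(d/M)\,|S|\,\|h\|_\infty\|Y\| .$$
\end{lemma}

\begin{proof}
The $(\iota,\iota)$ block of $e^{-itD}\sT_{h(t,\cdot)}e^{itD}$ is the Toeplitz matrix with symbol $h(t,x-\iota t)$. The $(\iota,-\iota)$ block is the same matrix, multiplied on the right by the diagonal matrix $(e^{-2i\iota lt})_l$. By integration by parts and Bernstein's inequality, the time average of the latter block has norm at most $C(d/M)\|h\|_\infty$. This proves (a).

The time average of the $(\iota,\iota)$ block is a Toeplitz matrix whose symbol $h_\iota$ has degree at most $d$. On $S$, compare it with $\sum_{c:\,\iota_c=\iota}h_\iota(x_c)\Pi_c$, which has zero trace against $Y$. This second operator acts on each block of frequencies as the circulant matrix with symbol $h_\iota$. The two matrices have the same row $k$ unless $k$ is within distance $d$ of an end of its block. Blocks have length at least $MA^{-2}$. So the difference has rank at most $CA^2(d/M)|S|$ and norm at most $2\|h\|_\infty$. Together with (a), this proves (b).
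\end{proof}

The density of the low modes has size $L$. The next lemma shows that the cell averages determine it up to a smaller error.

\begin{lemma}\label{lem:low}
If $\|Y\|\le1$, $\overline Y=0$ and $|I|\geq(\mu A)^{-1}$, then
$$\langle|\rho_t[\psi Y\psi]|^2\rangle_I\le CLr^3=o(L^2).$$
\end{lemma}

\begin{proof}
Let $\rho^{ij}=\rho_t[\psi^{(i)}Y\psi^{(j)}]$, where $\psi^{(i)}$ is the restriction of $\psi$ to the $i$-th shell. By \eqref{dens}, $\|\rho^{ij}\|_\infty\le C$ and $\|\rho^{ij}\|_{L^2}\le C2^{-|i-j|/2}$. So the terms with $|i-j|>r$ have total $L^2$ norm $o(1)$.

There are at most $CLr$ other terms. Consider two of them, $\rho^{ij}$ and $\rho^{i'j'}$, with $i\geq i'+6r$. Apply Lemma \ref{lem:osc}(b) to $\rho^{ij}$, with $h$ the complex conjugate of $\rho^{i'j'}$, $d=2^{i'+r+2}$ and $M\geq2^{i-r}$. Since $|S|\,\|\psi^{(i)}Y\psi^{(j)}\|\le CA^{1/2}$, the scalar product is $O(A^{-3/2})$. All such pairs together contribute $o(1)$. The remaining pairs number at most $CLr^3$, and each contributes $O(1)$.
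\end{proof}

\subsection{The averaged drift}

For $S=\mi,\co,\ta,\hi$, define the non-negative densities
$$U^\lo=\rho_t[\psi Q_t\psi],\quad V^\lo=\rho_t[\psi R_t\psi],\quad U^S=\rho_t[\chi_SQ_t\chi_S],\quad V^S=\rho_t[\varphi_SR_t\varphi_S].$$
A bar over one of these densities means that $Q_t,R_t$ are replaced by $\overline{Q_t},\overline{R_t}$. With or without bars, the low densities are bounded by $CL$ and the core densities by $C\mu^2$.

To {\em freeze} a density on a time interval means to replace the operator $Q_t$, $R_t$ or $\tP_t$ by its value at the left end, while keeping the time dependence in $\rho_t$. A {\em period} is an interval $\bI=[2\pi j,2\pi(j+1)]$. We have $\|\psi\|^2\le(\mu A)^{-1}$ and $\|\chi_\co\|^2\le C\mu^2/N$. So \eqref{freeze} and \eqref{dens} give two facts, with or without bars:
\begin{itemize}
\item[(F1)] freezing a low density on an interval of length at most $2/(\mu A)$ changes it by $o(1)$ in $L^2(\Omega\times\bT)$;
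\item[(F2)] freezing a core density on an interval of length at most $2\pi$ changes it by $o(\mu^2)$ in $L^2(\Omega\times\bT)$.
\end{itemize}

\begin{proposition}\label{prop:aver}
Up to a negligible error, the average of $\cD_t$ over a period $\bI$ equals
\begin{equation}\label{aver}
\big\langle\overline U{}^\lo\,\overline V{}^\co+\overline V{}^\lo\,\overline U{}^\co\big\rangle_\bI+\big\langle U^\lo(V^\mi+V^\ta)+V^\lo(U^\mi+U^\ta)\big\rangle_\bI .
\end{equation}
\end{proposition}

\begin{proof}
{\em Step 1.} The term with $\Xi$ in \eqref{drift} is $O(\mu^2)$. By \eqref{bracket}, Lemma \ref{lem:split} and the Cauchy--Schwarz inequality, we may replace $B$ by $b^\uparrow+b^\downarrow$ in the other terms. Next we use Parseval's identity in the form
$$\sum_m\tr(\sT_mY\sT_{-m}Y')=\int_\bT\rho_0[Y]\,\rho_0[Y'].$$
In each application, either one of $Y,Y'$ is a finite matrix, or both are products of a diagonal Hilbert--Schmidt operator and a Hilbert--Schmidt operator. So all sums converge absolutely.

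The terms $\uparrow\downarrow$, $\downarrow\uparrow$ of the first trace in the braces of \eqref{drift}, and the terms $\uparrow\uparrow$, $\downarrow\downarrow$ of the second, give products of two mixed densities. By this we mean $\rho_t[\psi Y\phi]$ or $\rho_t[\phi Y\psi]$, with $\phi\in\{\varphi,\chi\}$ and $\|Y\|\le C$. The rank of $\psi$ is at most $4NA^{-4}$. So by \eqref{sizes} and \eqref{dens}, a mixed density has squared $L^2$ norm at most $C\mu^2L^2A^{-4}$. Thus
$$\cD_t=\int_\bT\big(U^\lo V^\hi+V^\lo U^\hi\big)-2\re\int_\bT\rho_t[\psi\tP J\psi]\,\rho_t[\chi\tP J\varphi]+o(\mu^2L).$$

{\em Step 2.} Divide $\bI$ into equal intervals $I$ of length between $1/(\mu A)$ and $2/(\mu A)$. By (F1), \eqref{bars} and Lemma \ref{lem:low}, $\rho_t[\psi\tP J\psi]$ has root mean square $o(L)$ on $\Omega\times I\times\bT$. Also $\|\rho_t[\chi\tP J\varphi]\|_{L^2}\le2\|\varphi\|_2\|\chi\tP\|_2\le C\mu^2$. So the time average of the second integral is negligible.

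{\em Step 3.} A low density $h$ has degree at most $d=2NA^{-4}$ in $x$. The entries of $\sT_h$ which connect two different ranges among $\mi,\co,\ta$ therefore form an operator of rank at most $Cd$ and norm at most $CL$. Hence we may replace $V^\hi$ by $V^\mi+V^\co+V^\ta$, and similarly for $U^\hi$, with an error $O(dL^2N^{-\alpha})=o(\mu^2)$.

{\em Step 4.} Freeze $U^\lo$ and $V^\co$ on each $I$. By Lemma \ref{lem:osc}(b) with $h=U^\lo$, replacing $V^\co$ by $\overline V{}^\co$ changes $\langle U^\lo V^\co\rangle_I$ by $O(\mu^2LA^{-2})$. By Lemma \ref{lem:low}, we may then replace $U^\lo$ by $\overline U{}^\lo$. Finally we undo the freezing. By (F1) and (F2), the errors from freezing are negligible. The product $V^\lo U^\co$ is treated in the same way.
\end{proof}

The tail density is bounded only in $L^1(\bT)$, and it could concentrate near a single characteristic line. For the lower bound we therefore need an estimate of $V^\lo$ along every such line. Let $M_*=N^{3/2-\alpha}$. Since $\alpha>\frac12$, both $M_*/\mu^4$ and $N/M_*$ are positive powers of $N$. Let $\psi_\iota$ be the restriction of $\psi$ to the modes of direction $\iota$ in the shells above $M_*$. Then $\|\psi_\iota\|_2^2\sim(\alpha-\frac12)L$.

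\begin{lemma}\label{lem:tail}
Up to a negligible error,
$$\langle V^\lo U^\ta\rangle_\bI\geq\sigma N^{-\alpha}e^{-p_\infty}K_\infty\,\min_{\iota=\pm1}\tr(\psi_\iota^2R),$$
where the right-hand side is evaluated at the left end $t_0$ of $\bI$.
\end{lemma}

\begin{proof}
We have $\|U^\ta\|_{L^1}\le C\mu^2$. Since $\|Q_t-Q_{t_0}\|_1\le\sqrt{2K}\|Q_t-Q_{t_0}\|_2$, freezing $U^\ta$ on $\bI$ changes it by $o(\mu^2)$ in $L^1(\Omega\times\bT)$. Divide $\bI$ into equal intervals $I$ of length $\tau\in[1/(\mu^2A),2/(\mu^2A)]$, and let $R_I$ be the value of $R$ at the left end of $I$. By \eqref{freeze} and \eqref{dens}, freezing $V^\lo$ on $I$ changes it by a function whose supremum norm has mean $o(1)$. After these replacements, Lemma \ref{lem:osc}(a) allows us to discard the entries of $\chi_\ta Q_{t_0}\chi_\ta$ between opposite directions. Then $U^\ta$ becomes $\sum_\iota U_\iota(x+\iota t)$, where $U_\iota\geq0$ and
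$$\sum_\iota\int_\bT U_\iota=\tr(\chi_\ta^2Q_{t_0})\geq\sigma N^{-\alpha}e^{-p_\infty}K_\infty .$$
It remains to show that the average of the frozen $V^\lo$ along each line $x+\iota t=y$, $t\in\bI$, is at least $\tr(\psi_{-\iota}^2R_{t_0})$, up to an error which is independent of $y$ and has mean $o(L)$.

On this line $V^\lo=(\mathbf v_t,R_I\mathbf v_t)$, where $\mathbf v_t$ has entries $\psi_ke^{-iky}$ in direction $\iota$ and $\psi_ke^{-ik(y-2\iota t)}$ in direction $-\iota$. Let $\mathbf b_t$ be the part of $\mathbf v_t$ on the support of $\psi_{-\iota}$. Let $\mathbf a_t$ be its part on the modes which have direction $\iota$ or satisfy $|k|\le M_*/A$. The rest has squared norm $O(r)$, so
$$(\mathbf v_t,R_I\mathbf v_t)\geq(\mathbf b_t,R_I\mathbf b_t)+2\re(\mathbf a_t,R_I\mathbf b_t)-C\sqrt{rL}.$$
The derivative of $\mathbf a_t$ has norm at most $C\sqrt LM_*/A$, and $\mathbf b_t$ has a primitive of norm at most $C\sqrt L/M_*$. By integration by parts, the cross term has average $O(L/A)$ on $I$.

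The average of the operator $\mathbf b_t\mathbf b_t^*$ over $I$ has squared Hilbert--Schmidt norm at most
$$\sum_{|k|,|l|\geq M_*}\psi_k^2\psi_l^2\min\big(1,(\tau|k-l|)^{-2}\big)\le\frac{CL}{\tau M_*}.$$
So replacing $R_I$ by $R_{t_0}$ in the average of $(\mathbf b_t,R_I\mathbf b_t)$ costs at most $C(L/\tau M_*)^{1/2}\|R_I-R_{t_0}\|_2$. The mean square of this bound is $O(L^2A\mu^4/M_*)=o(1)$. Finally, the average of $(\mathbf b_t,R_{t_0}\mathbf b_t)$ over the full period is exactly $\tr(\psi_{-\iota}^2R_{t_0})$.
\end{proof}

\section{The Weyl law}\label{sec:weyl}

In this section we prove the main result of the article.

\begin{theorem}\label{thm:main}
Let $\frac14<H<\frac12$ and $\lambda\neq0$. The exponents of Theorem \ref{thm:exist} satisfy
$$\lim_{k\to\infty}\frac{k^{2H}}{\log k}\,\gamma_k=\frac{1+2H}4\,\lambda^2c_H\left[\frac2{\sqrt\pi}\,\Gamma\Big(\frac12+\frac1{4H}\Big)\Gamma\Big(1-\frac1{4H}\Big)\right]^{2H}.$$
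\end{theorem}

It follows from an estimate which holds for all initial conditions.

\begin{proposition}\label{prop:vol}
Uniformly over linearly independent $\bu_1,\ldots,\bu_K\in\bH$, the upper and lower limits as $t\to\infty$ of $t^{-1}E\log\vol(\Phi_t\bu_1,\ldots,\Phi_t\bu_K)$ are both equal to $(\sigma\cI+o(1))\,\ell\mu^2$ as $K\to\infty$.
\end{proposition}

\begin{proof}
Write $\delta'$ for any quantity of the form $C(\delta^{1-\alpha}+\delta^{2\alpha-1})$ with $C$ independent of $\delta$. Recall that $\log\det Z^*Z=2\log\vol$. By \eqref{growth} and Proposition \ref{prop:aver}, it suffices to find one rule for which \eqref{aver} is at most $(2\sigma\cI+\delta')\ell\mu^2$, and one for which it is at least $(2\sigma\cI-\delta')\ell\mu^2$, up to negligible errors. We then let $K\to\infty$ and $\delta\to0$.

\smallskip

{\em Upper bound.} Take $\theta_\lo=2-\delta$, $\theta_\co=\delta$ and $p_\infty=4$. Apply the inequality $y\le e^{y-1}$ to $y=2\nu_c$ and to $y=2(1-\nu_c)$. By \eqref{rule}, both $e^{-p_c}\nu_c$ and $e^{p_c}(1-\nu_c)$ are at most $e^\delta/2$ in each low cell. Hence $\overline U{}^\lo,\overline V{}^\lo\le e^\delta\ell$. In the core $|p_c|\le\delta$. So by \eqref{bars} and \eqref{sizes}, at each time,
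\begin{align*}
\int_\bT\big(\overline U{}^\lo\,\overline V{}^\co+\overline V{}^\lo\,\overline U{}^\co\big)&\le e^{2\delta}\ell\sum_{c\subset\co}2A\big(\varphi_c^2(1-\nu_c)+\chi_c^2\nu_c\big)\\
&\le e^{2\delta}\ell\big(\|\varphi\|_2^2+\sigma N^{-\alpha}(K-K_\infty)\big).
\end{align*}
Since $Q\le W^{-1}$, $R\le W$ and $|p_c|\le1$, we have $U^\lo,V^\lo\le2e\ell$. On the tail $\chi^2\le2\sigma N^{-\alpha}$, so \eqref{dens} gives
$$\int_\bT V^\lo U^\ta\le8e^{-3}\ell\sigma N^{-\alpha}K_\infty\le\ell\sigma N^{-\alpha}K_\infty .$$
The other terms of \eqref{aver} are at most $C\ell(\|\chi_\mi\|_2^2+\|\varphi_\ta\|_2^2)\le\delta'\ell\mu^2$. There are four modes for each value of $|k|>0$. So by \eqref{wn} and \eqref{ints},
$$\|\varphi\|_2^2+\sigma N^{-\alpha}K\sim2\sigma\mu^2\int_0^\infty y^{-\alpha}(w+2y^\alpha n)\,dy=2\sigma\cI\mu^2 .$$
This proves the upper bound.

\smallskip

{\em Lower bound.} Take $\theta_\co=-\Lambda_1$, $\theta_\lo=-\Lambda_2$ and $p_\infty=-\Lambda_3$. These large constants are chosen after $\delta$, in this order, and do not depend on $K$. By (F2), we may freeze $\overline V{}^\co$ and $\overline U{}^\co$ on the period $\bI$. They become $\mu^2a$ and $\mu^2b$, where $a=a_+(x+t)+a_-(x-t)$, $b=b_+(x+t)+b_-(x-t)$ and
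$$a_\iota=\mu^{-2}\sum_{c\subset\co,\ \iota_c=\iota}\varphi_c^2e^{p_c}(1-\nu_c)\rho_c,\qquad b_\iota=\mu^{-2}\sum_{c\subset\co,\ \iota_c=\iota}\chi_c^2e^{-p_c}\nu_c\rho_c .$$
The core variables and $K_\infty$ are evaluated at the left end of $\bI$ from now on. Both $a$ and $b$ are bounded by a constant $T_0=T_0(\delta,\Lambda_1)$. All terms of \eqref{aver} are non-negative, so we may drop any of them.

\smallskip

{\em Case 1: $K_\infty\le\delta N$.} If $\Lambda_2$ is large, then for every low cell and at every time,
\begin{equation}\label{amgm}
e^{-p_c}\nu_c\,a+e^{p_c}(1-\nu_c)\,b\geq\sqrt{ab}-\delta .
\end{equation}
To see this, let $4\eta_0^2T_0=\delta$. If $|\nu_c-\frac12|\le\eta_0$, use the inequality between arithmetic and geometric means. Otherwise, by \eqref{rule}, one of the two coefficients is at least $\frac12e^{\Lambda_2\eta_0}\geq T_0/(4\delta)$, while $\sqrt{ab}\le\delta+\frac{T_0}{4\delta}\min(a,b)$.

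Multiply \eqref{amgm} by $\psi_c^2\rho_t[\Pi_c]$ and sum over the low cells. These weights add up to $2\ell$, and the map $(t,x)\mapsto(x+t,x-t)$ preserves the uniform measure on $\bT^2$. So \eqref{aver} is at least $2\ell\mu^2(\cH-\delta)$, where
$$\cH=\int_{\bT^2}\sqrt{\big(a_+(x)+a_-(y)\big)\big(b_+(x)+b_-(y)\big)}\,dx\,dy .$$
We show that $\cH\geq\sigma\cI-\delta'$.

The number of core modes is comparable to $N/\delta$, and $\sum_{c\subset\co}2A\nu_c$ lies between $K-C\delta N$ and $K$. Moreover $n(y)\sim\frac14y^{-2\alpha}$ at infinity. So by \eqref{ints}, $K-\sum_{c\subset\co}2An_c$ is comparable to $\delta^{2\alpha-1}N$, which is much larger than $\delta N$. The constants in these statements do not depend on $\delta$. Hence the average $\xi$ of $\nu_c-n_c$ over the core cells satisfies $0\le\xi\le C\delta^{2\alpha}$.

Put $\zeta_c=\nu_c-n_c-\xi\in[-2,2]$, and let $\Av_\iota$ denote the average over the core cells of direction $\iota$. Then $\Av_+\zeta+\Av_-\zeta=0$. Let $\vartheta>0$ be small, depending only on $\delta$.

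Suppose first that $\Av_+|\zeta|+\Av_-|\zeta|\le\vartheta$. The Cauchy--Schwarz inequality and the identity $\varphi_c\chi_c=\frac\sigma2k_c^{-\alpha}$ give
$$\cH\geq\frac\sigma{2\mu^2}\sum_{c\subset\co}2A\,k_c^{-\alpha}\sqrt{\nu_c(1-\nu_c)} .$$
We have $\sqrt{\nu_c(1-\nu_c)}\geq\sqrt{n_c(1-n_c)}-\sqrt\xi-\sqrt{|\zeta_c|}$. By \eqref{wn}, the first term gives a Riemann sum which is at least $\sigma\cI-\delta'$. The second costs at most $C\delta^\alpha\delta^{\alpha-1}$, and the third at most $\delta$ if $\vartheta$ is small. So $\cH\geq\sigma\cI-\delta'$.

Suppose now that $\Av_+|\zeta|+\Av_-|\zeta|>\vartheta$. By symmetry, assume that $\Av_+\zeta\geq0\geq\Av_-\zeta$. Let $\eta=\min(\vartheta/16,\,n(1/\delta)/2)$, and consider the sets of core cells
$$G_+=\{c:\iota_c=1,\ \zeta_c\geq-\eta\},\qquad G_-=\{c:\iota_c=-1,\ \zeta_c\le\eta\}.$$
Each contains a proportion at least $\eta/3$ of the core cells of its direction. Furthermore, the positive part of $\zeta$ in direction $1$ or its negative part in direction $-1$ has average at least $\vartheta/4$. In the first case we shrink $G_+$ to the cells with $\zeta_c\geq\vartheta/8$, and in the second we shrink $G_-$ to the cells with $\zeta_c\le-\vartheta/8$. The shrunken set has proportion at least $\vartheta/16$. For $c\in G_+$ and $c'\in G_-$, we have $\nu_c\geq\eta$, $\nu_{c'}\le\frac34$ and $p_{c'}-p_c=\Lambda_1(\zeta_c-\zeta_{c'})\geq\Lambda_1\vartheta/16$. Jensen's inequality, with weights proportional to $\rho_c(x)$, now gives
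\begin{align*}
\cH\geq\int_\bT\sqrt{b_+}\int_\bT\sqrt{a_-}&\geq C_\delta^{-1}\,\Av_+\sqrt{e^{-p}\nu}\ \Av_-\sqrt{e^p(1-\nu)}\\
&\geq C_\delta^{-1}e^{\Lambda_1\vartheta/32},
\end{align*}
where $C_\delta$ depends on $\delta$ but not on the rule. This exceeds $\sigma\cI$ when $\Lambda_1$ is large.

\smallskip

{\em Case 2: $K_\infty>\delta N$.} Let $\iota$ attain the minimum in Lemma \ref{lem:tail}. For small $\delta$, the core has at least $2K$ modes of each direction, so $\int a_{-\iota}\geq C_\delta^{-1}e^{-\Lambda_1}$. We have $\overline U{}^\lo\geq\rho_t[\psi_\iota\overline{Q_t}\psi_\iota]$. The last density can be frozen on the whole period, with mean square error $O(\mu^2L^2/M_*)=o(1)$. It then depends only on $x+\iota t$, so the average of its product with $a_{-\iota}(x-\iota t)$ is the product of the means. Together with Lemma \ref{lem:tail}, this bounds \eqref{aver} from below, up to a negligible error, by
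$$\mu^2\sum_c2A\psi_c^2\Big(C_\delta^{-1}e^{-\Lambda_1}e^{-p_c}\nu_c+\sigma\delta e^{\Lambda_3}e^{p_c}(1-\nu_c)\Big).$$
The sum runs over the cells in the support of $\psi_\iota$, and its weights $2A\psi_c^2$ add up to $(\alpha-\frac12+o(1))L$. By \eqref{rule}, $e^{-p_c}\nu_c\geq\frac34e^{\Lambda_2/4}$ if $\nu_c\geq\frac34$, and $e^{p_c}(1-\nu_c)\geq\frac14e^{-\Lambda_2/4}$ otherwise. Choosing $\Lambda_2$ and then $\Lambda_3$ large makes this lower bound exceed $2\sigma\cI\ell\mu^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take initial conditions for which equality holds in Theorem \ref{thm:exist}. By uniform integrability, Proposition \ref{prop:vol}, \eqref{ints} and \eqref{sizes},
$$\gamma_1+\cdots+\gamma_K\sim\sigma\cI\ell\mu^2\sim\frac{C_*}{1-\alpha}K^{1-\alpha}\log K,\qquad C_*=\frac{1+\alpha}4\,\sigma\kappa^\alpha .$$
The sequence $(\gamma_k)$ is non-increasing. So for $s\in(0,1)$, the number $\gamma_K$ lies between the averages of $\gamma_k$ over $K<k\le(1+s)K$ and over $(1-s)K<k\le K$. Hence all limit points of $\gamma_KK^\alpha/\log K$ lie between
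$$C_*\frac{(1+s)^{1-\alpha}-1}{(1-\alpha)s}\qquad\mbox{and}\qquad C_*\frac{1-(1-s)^{1-\alpha}}{(1-\alpha)s}.$$
Letting $s\to0$ completes the proof.
\end{proof}

\begin{remark}\label{rmk:count}
{\rm Inverting \eqref{weyl} gives the number of directions which grow faster than a given rate:
$$\#\{k:\gamma_k>\gamma\}\sim\kappa\left(\frac{(1+2H)\lambda^2c_H}{8H}\cdot\frac{\log(1/\gamma)}\gamma\right)^{\frac1{2H}}\qquad\mbox{as }\gamma\downarrow0 .$$
By \eqref{kappa}, $\kappa\sim(4H-1)^{-1}$ as $H\downarrow\frac14$. Also $\sum_k\gamma_k=\infty$ because $H<\frac12$, whereas $\sum_k\gamma_k^2<\infty$ because $H>\frac14$.}
\end{remark}

\appendix

\section{Proof of Theorem \ref{thm:every}}\label{app}

The proof combines a zero-one law with the following lemma.

\begin{lemma}\label{lem:span}
Let $\bu\neq0$ and $T>2\pi$. If $\phi$ is a continuous linear form on $\bH$ such that $\phi(\Phi_T\bu)=0$ a.s., then $\phi=0$.
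\end{lemma}

\begin{proof}
Let $S_t$ be the free wave group and $u^0$ the free wave with initial condition $\bu$. Define $G$ by $\phi(S_{T-s}(0,v))=\int_\bT G(s,\cdot)\,v$. Then $G(s,\cdot)\in W^{\frac12+H,2}(\bT)$, and $G$ is a continuous solution of the free wave equation.

Fix $s_0\in(0,1)$ with $u^0(s_0,\cdot)\ne0$. For a smooth function $\zeta$ with mean zero, let $v_\zeta$ be the free wave with data $(0,\zeta u^0(s_0,\cdot))$ at time $s_0$. Up to non-zero factors, the kernel of the second Wiener chaos of $\phi(\Phi_T\bu)$ at times $s_0<s$ and frequencies $m',m\ne0$ is $\int_\bT e^{imx}G(s,x)v_\zeta(s,x)\,dx$, with $\zeta=e^{im'x}$. This kernel is continuous in the times, so it vanishes identically. By linearity, $Gv_\zeta$ is constant in $x$ for every $\zeta$ and every $s\in(s_0,T)$.

Choose a real $\zeta$, supported in an arc of length less than $1$, such that $\zeta u^0(s_0,\cdot)$ is non-zero and has mean zero. This is possible because we impose two linear conditions on a space whose image under multiplication by $u^0(s_0,\cdot)$ has infinite dimension, for a suitable arc. Then $v_\zeta(s_0+t,x)=\Theta(x+t)-\Theta(x-t)$, where $\Theta$ is continuous, non-zero and supported in the arc. At each time $v_\zeta$ vanishes on an open set. So $Gv_\zeta=0$, and $G$ vanishes on the open set $\{v_\zeta\ne0,\ s_0<s<T\}$.

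Since $T-s_0>\pi$, this open set meets every characteristic line. Each of the distributions $(\partial_s\pm\partial_x)G$ is constant along one family of such lines, so both vanish. Hence $G$ is constant, and so $G=0$. Thus $\phi$ vanishes on all vectors $S_t(0,v)$. These span a dense subspace of $\bH$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:every}.}
We use the notation of the proof of Theorem \ref{thm:exist}, with $\varepsilon$ such that $\gamma_1^\varepsilon>\varepsilon$. Take $T=n\tau>2\pi$. Let $\cL\mathbf v$ be the component of $\cJ_n\mathbf v$ orthogonal to the slow subspace of $(\cA_{n+j})_{j\geq0}$. Then $\cL$ is a bounded linear map from $\bH$ to $L^2(\Omega;\mathcal X)$ which involves only the noise after time $T$. It suffices to show that $Y=\cL\Phi_T\bu$ is a.s. non-zero.

By iteration of \eqref{sde}, the $j$-th Wiener chaos of $\Phi_T\bu$ has second moment at most $C^{j+1}/j!$. Condition on the noise after time $T$. Almost surely, the chaos components $Y_j$ of $Y$ with respect to the earlier noise satisfy $\sum_j4^j\|Y_j\|^2_{L^2}<\infty$. So $Y$ is the image of a square-integrable variable under the Ornstein--Uhlenbeck semigroup at a positive time.

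Represent the noise on $[0,T]$ by a sequence of independent standard Gaussian variables. By Mehler's formula, $Y$ has a version which is real analytic in the first $d$ of them, for almost all values of the others. The zero set of an analytic function is either null or the whole space. So, up to null sets, the event $\{Y=0\}$ does not depend on the first $d$ variables, for any $d$. By Kolmogorov's zero-one law, its conditional probability is the indicator of an event $\mathcal E$ determined by the noise after time $T$.

The kernel of $1_{\mathcal E}\cL$ is a non-random closed subspace of $\bH$ which contains $\Phi_T\bu$ a.s. By Lemma \ref{lem:span}, it is the whole space. Therefore, almost surely on $\mathcal E$, the slow subspace contains $\cY_n$. It also contains $\cY_n^\perp$, on which $\cA_n$ vanishes. Since the slow subspace is proper, $\mathcal E$ has probability zero. \qed

\end{document}
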